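\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Hypothesis}{Hypothesis}[section]
\newtheorem{Remark}{Remark}
\newcommand{\cK}{\mathcal K}
\newcommand{\La}{L^2_{1/a}}

\title{Interior degenerate/singular parabolic equations in nondivergence
form: a short proof of the Carleman estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Fragnelli's Carleman estimate for
$v_t+av_{xx}+\lambda v/b$, where $a$ and $b$ vanish at an interior point.
For Dirichlet conditions we obtain the estimate with the same weight, under
weaker hypotheses. The two estimates stated for Neumann conditions turn out
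to be false for every admissible choice of coefficients. We show this by a
counterexample and prove a corrected version.
\end{abstract}

\section{Introduction}

We study the backward problem
\begin{equation}\label{P}
\begin{cases}
v_t+a(x)v_{xx}+\dfrac{\lambda}{b(x)}v=h, & (t,x)\in Q_T:=(0,T)\times(0,1),\\[4pt]
Bv(0)=Bv(1)=0, & t\in(0,T),
\end{cases}
\end{equation}
where $\lambda\in\mathbb R$, and either $Bv=v$ (Dirichlet conditions, (Dbc))
or $Bv=v_x$ (Neumann conditions, (Nbc)). Functions are real valued. The state
space is the Hilbert space $\La$ with inner product
\[
\langle f,g\rangle:=\int_0^1\frac{fg}{a}\,dx .
\]
The coefficients vanish at a point $x_0\in(0,1)$, and throughout we write
\[
y:=x-x_0 .
\]

\begin{Hypothesis}\label{H1}
The functions $a,b\in W^{1,1}(0,1)$ vanish at $x_0$ and are positive elsewhere
in $[0,1]$. There is $K_1\in(0,2)$ such that $ya'\le K_1a$ a.e., and
$a\in W^{1,\infty}(0,1)$ if $K_1\ge1$.
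\end{Hypothesis}

This covers the four combinations of weak and strong degeneracy considered in
\cite{F}. The model case is $a=|y|^{K_1}$, $b=|y|^{K_2}$.

Global Carleman estimates for uniformly parabolic equations are due to
Fursikov and Imanuvilov \cite{FI}. Degeneracy at the boundary is treated in
\cite{ACF,CMV} and, in nondivergence form, in \cite{CFR}, where the weight used
below originates. Singular potentials are treated in \cite{VZ,V}. For interior
degeneracy, Fragnelli and Mugnai considered $\lambda=0$ in \cite{FM16} and the
singular equation in divergence form in \cite{FM17}; Neumann conditions with
$\lambda=0$ are the subject of \cite{BFM}. The Carleman estimate for \eqref{P}
is the main theorem of Fragnelli's paper, \cite[Theorem 4.1]{F}. Its proof uses
several weighted Hardy--Poincar\'e inequalities, and it takes most of the
computation, as well as the lower bound for the distributed terms, from
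\cite{FM16,FM17}. A hypothesis used in \cite{F,FM16,FM17} was later corrected
in \cite{FM21a}, and there is an account of the subject in \cite{FM21b}. We have
not seen the full text of these last two works. Our statements about \cite{F}
refer to its arXiv version.

We do two things. First, we prove the Dirichlet part of
\cite[Theorem 4.1]{F} in full, quoting only the classical Hardy inequality. We
keep the conjugation and splitting of \cite{FI,F}, and shorten the rest as
follows.
\begin{itemize}
\item All zeroth order terms are collected in one potential. The scalar
product of the two parts of the operator then comes from one test function
and one derivative.
\item Each boundary term at $x_0$ that is not removed by the equation itself
is $y$ times an integrable function, so it can be discarded at once
(Lemma \ref{cross}).
\item One inequality of Heisenberg type (Lemma \ref{heis}) absorbs the error
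terms. It replaces the weighted Hardy--Poincar\'e inequalities, and the
monotonicity assumption \cite[Hypothesis 4.2.3]{F} is no longer needed.
\end{itemize}
Second, we show that \emph{the Neumann part of \cite[Theorem 4.1]{F} is false
as stated}, so we cannot prove it. We prove instead an estimate with the same
weight and the same left-hand side, in which the local term is placed near the
endpoints and carries the factor $s^3\Theta^3$. The counterexample shows that
this location and the power $s^3$ are both necessary. We do not discuss the
well-posedness and observability results of \cite{F}.

Section \ref{sec2} contains two elementary lemmas and the notion of solution.
Section \ref{sec3} contains the theorem, its proof and the counterexample.

As for notation, $\|\cdot\|$ is the norm of $L^2(0,1)$ and
$[F]:=F(1)-F(0)$. The letters $c,C$ denote positive constants that depend only
on the data and on the parameters of the weight, never on $s$ or $t$.
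Derivatives in $x$ are taken a.e.\ on $[0,1]\setminus\{x_0\}$.

\section{Preliminary results}\label{sec2}

Assume Hypothesis \ref{H1}. The logarithmic derivative of $|y|^{K_1}/a$ is
$(K_1-ya'/a)/y$, which has the sign of $y$. Hence $|y|^{K_1}/a$ is bounded
and, as $K_1<2$,
\begin{equation}\label{basic}
\frac{|y|}{a}\in L^1(0,1),\qquad \frac{|y|}{a}\le\frac{C}{\sqrt a}.
\end{equation}
We work in the spaces
\[
\cK:=\Big\{u\in H^1(0,1):\ \frac{u^2}{ab}\in L^1(0,1)\Big\},\qquad
\cK_0:=\cK\cap H^1_0(0,1),
\]
with $\|u\|_{\cK}^2:=\|u'\|^2+\|u/\sqrt{ab}\|^2$. Since $a$ and $b$ are
bounded, $\cK\hookrightarrow\La\hookrightarrow L^2(0,1)$.

\begin{Lemma}\label{cross}
Let $F$ be locally absolutely continuous on $[0,1]\setminus\{x_0\}$, with
$F/y\in L^1(0,1)$. If $F'\ge g$ a.e.\ for some $g\in L^1(0,1)$, then
$[F]\ge\int_0^1g\,dx$. If $F'\in L^1(0,1)$, then $[F]=\int_0^1F'dx$.
\end{Lemma}

\begin{proof}
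Since $1/y$ is not integrable on either side of $x_0$, $F$ tends to $0$ along
some sequences $\alpha_n\uparrow x_0$ and $\beta_n\downarrow x_0$. Integrate
$F'$ over $(0,\alpha_n)\cup(\beta_n,1)$ and let $n\to\infty$.
\end{proof}

\begin{Lemma}\label{heis}
For every $u\in\cK_0$,
\[
\int_0^1\frac{u^2}{a}\,dx\le C\,\|u'\|\,\Big\|\frac{yu}{a}\Big\| .
\]
\end{Lemma}

\begin{proof}
If $K_1<1$, apply Lemma \ref{cross} to $F=yu^2/a$. Here $[F]=0$ and
$F'\ge(1-K_1)u^2/a+2u'yu/a$, so the Cauchy--Schwarz inequality gives the claim.

If $K_1\ge1$, then $a\le C|y|$, so $u^2/a\in L^1$ forces $u(x_0)=0$. Hardy's
inequality, on each side of $x_0$, gives $\|u/y\|\le2\|u'\|$. It remains to
write $u^2/a=(u/y)(yu/a)$.
\end{proof}

For $a=1$ this is the form of Heisenberg's inequality, and for powers it is an
inequality of Caffarelli--Kohn--Nirenberg type \cite{CKN}. Absorbing error
terms by means of Hardy's inequality and interpolation is an idea of
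\cite{CMV}.

\begin{Definition}\label{sol}
Let $X=\cK_0$ for (Dbc) and $X=\cK$ for (Nbc), and let $h\in L^2(0,T;\La)$.
A \emph{solution} of \eqref{P} is a function $v\in H^1(0,T;X)$ such that, for
a.e.\ $t$,
\begin{equation}\label{weak}
\int_0^1v_xz_x\,dx=\int_0^1\Big(v_t+\frac{\lambda}{b}v-h\Big)\frac za\,dx
\qquad\text{for all }z\in X .
\end{equation}
\end{Definition}

Taking $z$ supported away from $x_0$, we see that $v(t)$ belongs to
$H^2_{\rm loc}([0,1]\setminus\{x_0\})$ and that the equation holds a.e.
The solutions in the class $\mathcal V$ of \cite{F} belong to $H^1(0,T;X)$ and
have, in addition, $v(t)\in H^2(0,1)$. They satisfy \eqref{weak} by an ordinary
integration by parts, so they are covered by Definition \ref{sol}.

\section{Carleman estimates for the adjoint problem}\label{sec3}

\begin{Hypothesis}\label{H2}
Hypothesis \ref{H1} holds, and
\begin{enumerate}
\item $ya'/a\in W^{1,\infty}(0,1)$;
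\item there are $\Lambda\ge0$ and $\mu\in[0,2-K_1)$ such that
$\lambda yb'\le\Lambda b$ a.e.\ and
\begin{equation}\label{form}
\Lambda\int_0^1\frac{u^2}{ab}\,dx\le\mu\int_0^1(u')^2dx
\qquad\text{for all }u\in\cK_0 .
\end{equation}
\end{enumerate}
\end{Hypothesis}

\begin{Remark}\label{compare}
The assumptions of \cite[Theorem 4.1]{F} imply Hypothesis \ref{H2}. They
include Hypothesis \ref{H1}, item 1, the bound $yb'\le K_2b$ with
$0<K_2\le2-K_1$, and one of the following two conditions.
\begin{itemize}
\item $\lambda<0$ and $yb'\ge0$. Then take $\Lambda=\mu=0$.
\item $0<\lambda<1/C^*$, where $C^*$ is the best constant in
$\|u/\sqrt{ab}\|^2\le C^*\|u'\|^2$ on $X\supset\cK_0$. Then take
$\Lambda=\lambda K_2$ and $\mu=\lambda C^*K_2<2-K_1$.
\end{itemize}
When $K_1+K_2<1$, the space used in \cite{F} is defined with $u^2/a$ in place
of $u^2/(ab)$. It is the same space, because then
$1/(ab)\le C|y|^{-K_1-K_2}\in L^1$.
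\end{Remark}

The weight is that of \cite{F}, namely $\varphi(t,x):=\Theta(t)\psi(x)$ with
\[
\Theta(t):=\frac1{[t(T-t)]^4},\qquad
\psi(x):=d_1\Big(\int_{x_0}^x\frac{\tau-x_0}{a(\tau)}\,
e^{R(\tau-x_0)^2}d\tau-d_2\Big).
\]
Here $R,d_1>0$ are arbitrary, and $d_2$ is any constant for which $\psi<0$ on
$[0,1]$. By \eqref{basic}, $\psi$ is absolutely continuous on $[0,1]$. Set
\[
I_s(v):=\int_{Q_T}\Big(s\Theta v_x^2
+s^3\Theta^3\Big(\frac{x-x_0}{a}\Big)^2v^2\Big)e^{2s\varphi}\,dxdt
\]
and $\omega_\delta:=(0,\delta)\cup(1-\delta,1)$.

\begin{Theorem}\label{main}
Assume Hypothesis \ref{H2} and fix $0<\delta<\min\{x_0,1-x_0\}$. There are
$C,s_0>0$ such that, for all $s\ge s_0$, every solution of \eqref{P} satisfies
\begin{equation}\label{D}
I_s(v)\le C\Big(\int_{Q_T}\frac{h^2}{a}e^{2s\varphi}dxdt
+sd_1\int_0^T\Theta\Big[(x-x_0)e^{R(x-x_0)^2}v_x^2e^{2s\varphi}
\Big]_{x=0}^{x=1}dt\Big)
\end{equation}
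in the case of {\rm(Dbc)}, and
\begin{equation}\label{N}
I_s(v)\le C\Big(\int_{Q_T}\frac{h^2}{a}e^{2s\varphi}dxdt
+\int_0^T\!\!\int_{\omega_\delta}s^3\Theta^3v^2e^{2s\varphi}dxdt\Big)
\end{equation}
in the case of {\rm(Nbc)}.
\end{Theorem}

Inequality \eqref{D} is the Dirichlet estimate of \cite[Theorem 4.1]{F}. There
the boundary term is written with $(e^{s\varphi}v)_x$, which equals
$e^{s\varphi}v_x$ at $x=0,1$. For (Nbc), that theorem asserts
\begin{equation}\label{false}
I_s(v)\le C\Big(\int_{Q_T}\frac{h^2}{a}e^{2s\varphi}dxdt
+\int_0^T\!\!\int_{\omega}v^2e^{2s\varphi}dxdt\Big),\qquad s\ge s_0,
\end{equation}
first for $\omega=(0,1)$ and then for smaller sets $\omega\ni x_0$. We disprove
\eqref{false} in Subsection \ref{counter}.

\subsection{Proof of Theorem \ref{main} for (Dbc)}

Let $s\ge1$ and put
\[
\sigma:=s\Theta,\qquad \rho:=\sqrt{d_1}\,e^{Ry^2/2},\qquad
p:=a\psi'=y\rho^2,\qquad m:=a\psi''=p'-\rho^2\,\frac{ya'}{a}.
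\]
The function $m$ is Lipschitz by Hypothesis \ref{H2}.1. From $p'\ge\rho^2$ and
\eqref{basic} we get
\begin{equation}\label{space}
p'+m\ge(2-K_1)\rho^2,\qquad
d_1\frac{|y|}{a}\le|\psi'|\le\frac{C}{\sqrt a}.
\end{equation}
Since $\Theta\ge c$ and $|\Theta'|+|\Theta''|\le C\Theta^2$,
\begin{equation}\label{time}
\sigma\ge cs,\qquad |\sigma'|+|\sigma''|\le C\sigma^2/s .
\end{equation}

By \eqref{space}, multiplication by $\psi$ is a bounded operator on $\cK_0$.
Hence $w:=e^{\sigma\psi}v$ belongs to $H^1_{\rm loc}(0,T;\cK_0)$. The equation
for $v$ becomes $L^+w+L^-w=e^{\sigma\psi}h$, where
\[
L^+w:=aw_{xx}+qw,\qquad L^-w:=w_t-\sigma(2pw_x+mw),
\]
\[
q:=\frac\lambda b+\sigma^2p\psi'-\sigma'\psi .
\]
For a.e.\ $t$ we have $L^-w\in\La$, because $p^2/a$ is bounded. So
$L^+w\in\La$ too, and
\begin{equation}\label{square}
2\langle L^+w,L^-w\rangle\le\int_0^1\frac{h^2}{a}e^{2s\varphi}dx .
\end{equation}
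Define the following functions of $t$:
\begin{align*}
J&:=\int_0^1\Big(w_x^2-\frac qa w^2\Big)dx,\qquad\qquad
E:=\int_0^1\big(\sigma w_x^2+\sigma^3(\psi')^2w^2\big)dx,\\
P&:=\int_0^1\Big((p'+m)\big(\sigma w_x^2+\sigma^3(\psi')^2w^2\big)
-\sigma\Lambda\frac{\rho^2w^2}{ab}\Big)dx,\\
Z&:=\int_0^1\Big(\sigma m'ww_x-2\sigma\sigma'(\psi')^2w^2
+\frac{\sigma''\psi}{2a}w^2\Big)dx .
\end{align*}
They are finite, and $J$ is locally absolutely continuous on $(0,T)$. The next
lemma is the counterpart of \cite[Lemmas 4.1 and 4.2]{F}. Its second step is
the Rellich--Pohozaev multiplier computation.

\begin{Lemma}\label{product}
For a.e.\ $t$,
\[
\langle L^+w,L^-w\rangle\ge P+Z-\tfrac12J'-\sigma[pw_x^2].
\]
\end{Lemma}

\begin{proof}
\emph{The terms $w_t-\sigma mw$.} For $z\in\cK_0$, write
\[
w_xz=v_x\,(e^{\sigma\psi}z)+\sigma\psi'wz .
\]
Each summand has an integrable derivative with integral zero. For the first,
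this is \eqref{weak} with the test function $e^{\sigma\psi}z$. For the second,
it follows from Lemma \ref{cross}, since both $\psi'wz/y=\rho^2wz/a$ and
$(\psi'wz)_x=mwz/a+\psi'(wz)_x$ are integrable. Therefore
\[
\langle L^+w,z\rangle=-\int_0^1\Big(w_xz_x-\frac qa wz\Big)dx .
\]
The choice $z=w_t-\sigma mw\in\cK_0$ gives
\begin{equation}\label{one}
\begin{aligned}
\langle L^+w,w_t-\sigma mw\rangle
={}&-\frac12J'-\int_0^1\frac{q_t}{2a}w^2dx\\
&+\sigma\int_0^1\big(mw_x^2+m'ww_x-\psi''qw^2\big)dx .
\end{aligned}
\end{equation}

\emph{The term $-2\sigma pw_x$.} Let $G:=pw_x^2+\psi'qw^2$. Then
$G/y=\rho^2(w_x^2+qw^2/a)$ is integrable, and
\[
G_x=2\psi'w_x\,L^+w+p'w_x^2+(\psi''q+\psi'q_x)w^2 .
\]
Since $(p\psi')'=(p'+m)\psi'$ and $\lambda yb'\le\Lambda b$, we have
\[
\psi'q_x\ge r:=-\frac{\Lambda\rho^2}{ab}
+\sigma^2(p'+m)(\psi')^2-\sigma'(\psi')^2 .
\]
Once $\psi'q_x$ is replaced by $r$, every term in $G_x$ is integrable. Also
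$[G]=[pw_x^2]$ by (Dbc). So Lemma \ref{cross} gives
\begin{equation}\label{two}
-\langle L^+w,2pw_x\rangle
\ge-[pw_x^2]+\int_0^1\big(p'w_x^2+(\psi''q+r)w^2\big)dx .
\end{equation}
Add $\sigma$ times \eqref{two} to \eqref{one}. The terms $\psi''qw^2$ cancel,
and the claim follows from $q_t/a=2\sigma\sigma'(\psi')^2-\sigma''\psi/a$.
\end{proof}

\begin{Lemma}\label{lower}
There are $c,s_0>0$ such that $P+Z\ge cE$ for all $s\ge s_0$ and all
$t\in(0,T)$.
\end{Lemma}

\begin{proof}
Apply \eqref{form} to $\rho w$ and integrate by parts. Since $\rho''\ge0$,
\[
\Lambda\int_0^1\frac{\rho^2w^2}{ab}dx
\le\mu\int_0^1\big((\rho w)_x\big)^2dx
=\mu\int_0^1(\rho^2w_x^2-\rho\rho''w^2)dx
\le\mu\int_0^1\rho^2w_x^2dx .
\]
Together with \eqref{space}, this gives $P\ge d_1(2-K_1-\mu)E$.

Next, Lemma \ref{heis} and \eqref{space} give
\[
\sigma^2\int_0^1\frac{w^2}{a}dx
\le C\,\|\sigma^{1/2}w_x\|\,\|\sigma^{3/2}\psi'w\|\le CE .
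\]
In particular $\sigma\|w\|\le CE^{1/2}$, while
$\|w_x\|\le\sigma^{-1/2}E^{1/2}$. The functions $m'$ and $\psi$ are bounded,
so, term by term and using \eqref{time},
\[
|Z|\le C\Big(\frac1{\sqrt\sigma}+\frac{|\sigma'|}{\sigma^2}
+\frac{|\sigma''|}{\sigma^2}\Big)E\le\frac{C}{\sqrt s}\,E .
\]
As $\mu<2-K_1$, it suffices to take $s_0$ large.
\end{proof}

By \eqref{square} and the two lemmas, for $s\ge s_0$ and a.e.\ $t$,
\[
cE\le\frac12\int_0^1\frac{h^2}{a}e^{2s\varphi}dx+\sigma[pw_x^2]+\frac12J' .
\]
Integrate over $(\varepsilon,T-\varepsilon)$ and let $\varepsilon\to0$. The
contribution of $J'$ disappears, because $v\in C([0,T];\cK_0)$, $\max\psi<0$ and
\[
|J(t)|\le C\sigma^2e^{2\sigma\max\psi}\|v(t)\|_{\cK}^2\longrightarrow0
\qquad\text{as }t\to0^+,\,T^- .
\]
The integral of $\sigma[pw_x^2]\ge0$ is the boundary term in \eqref{D}.
Finally, the identity $e^{s\varphi}v_x=w_x-\sigma\psi'w$ and \eqref{space} give
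$I_s(v)\le C\int_0^TE\,dt$. This proves \eqref{D}. \qed

\subsection{Proof of Theorem \ref{main} for (Nbc)}

We use the standard localization by a cut-off and a Caccioppoli inequality.
On $\omega_\delta$ the functions $1/a$, $1/b$ and $\psi'$ are bounded.

Let $\xi$ be smooth, equal to $0$ near $0$ and $1$, and equal to $1$ on
$[\delta/2,1-\delta/2]$. Then $\xi v$ solves \eqref{P} with (Dbc) and
right-hand side $\xi h+a(2\xi'v_x+\xi''v)$, and its boundary term in \eqref{D}
is zero. Applying \eqref{D} to $\xi v$ and estimating $(1-\xi)v$ directly, we
find
\begin{equation}\label{cut}
I_s(v)\le C\int_{Q_T}\frac{h^2}{a}e^{2s\varphi}dxdt
+C\int_0^T\!\!\int_{\omega_{\delta/2}}
(\sigma v_x^2+\sigma^3v^2)e^{2s\varphi}dxdt .
\end{equation}

Now let $\eta$ be smooth, with $0\le\eta\le1$, $\eta=1$ on $\omega_{\delta/2}$
and $\eta=0$ on $[\delta,1-\delta]$. Put $\zeta:=\sigma\eta^2e^{2s\varphi}$.
Taking $z=\zeta v$ in \eqref{weak} and integrating in time gives
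\[
\int_{Q_T}\zeta v_x^2\,dxdt=\int_{Q_T}\Big(-\zeta_xvv_x-\frac{\zeta_t}{2a}v^2
+\frac{\lambda\zeta}{ab}v^2-\frac{\zeta}{a}hv\Big)dxdt .
\]
By \eqref{time}, $|\zeta_x|\le C\sigma^2\eta e^{2s\varphi}$ and
$\zeta+|\zeta_t|\le C\sigma^3\eta e^{2s\varphi}$. By Young's inequality, the
right-hand side is therefore at most
\[
\frac12\int_{Q_T}\zeta v_x^2\,dxdt
+C\int_0^T\!\!\int_{\omega_\delta}
\Big(\frac{h^2}{a}+\sigma^3v^2\Big)e^{2s\varphi}dxdt .
\]
Absorbing the first term bounds the integral of $\sigma v_x^2e^{2s\varphi}$ in
\eqref{cut}, and \eqref{N} follows. \qed

\subsection{A counterexample for (Nbc)}\label{counter}

The weight increases towards the endpoints, and with (Nbc) a solution can be
concentrated there.

\begin{Proposition}\label{ce}
Assume Hypothesis \ref{H1}, and let $\lambda\in\mathbb R$ and $x_1\in(x_0,1)$.
There is a nonzero solution $v\in C^2([0,1])$ of \eqref{P} with {\rm(Nbc)},
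independent of $t$ and vanishing on $[0,x_1]$, such that
\begin{equation}\label{small}
\int_{Q_T}\Big(\frac{h^2}{a}+\Theta^3v^2\Big)e^{2s\varphi}dxdt
\le\frac{C}{s^3}\,I_s(v)\qquad\text{for all }s>0 .
\end{equation}
\end{Proposition}

\begin{proof}
Let $u\in C^2([x_1,1])$ solve $au''+\lambda u/b=0$ with $u(1)=1$ and $u'(1)=0$.
Choose $x_2\in(x_1,1)$ so that $u\ge1/2$ on $[x_2,1]$. Let $\chi$ be smooth,
equal to $0$ on $[0,x_1]$ and to $1$ on $[x_2,1]$. Then $v:=\chi u$, extended
by zero, solves \eqref{P} with (Nbc) and $h=a(2\chi'u'+\chi''u)$.

The function $h^2/a$ is bounded and supported in $[x_1,x_2]$, and $\psi$ is
increasing on $[x_0,1]$. Hence, for every $t$ and $s$,
\[
\int_0^1\frac{h^2}{a}e^{2s\varphi}dx\le Ce^{2s\varphi(t,x_2)}
\le C\int_{x_2}^1v^2e^{2s\varphi}dx .
\]
Moreover $\Theta\ge c$, and $|y|/a\ge c$ on $[x_1,1]$, so
\[
I_s(v)\ge cs^3\int_{Q_T}\Theta^3v^2e^{2s\varphi}dxdt
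\ge cs^3\int_{Q_T}v^2e^{2s\varphi}dxdt .
\]
These two bounds give \eqref{small}.
\end{proof}

This $v$ is of class $C^2$ and vanishes near $x_0$, so it belongs to the class
$\mathcal V$ of \cite{F}. Also $0<I_s(v)<\infty$. If \eqref{false} held for
some $\omega\subset(0,1)$, then \eqref{small} would give $1\le Cs^{-3}$ for all
large $s$. Thus \eqref{false} fails for every $\omega$ and for all admissible
data, for instance for $a=b=|y|^{1/4}$ and $\lambda=-1$.

The same argument shows that the factor $s^3$ in the last term of \eqref{N}
cannot be replaced by $o(s^3)$. Taking $x_1$ close to $1$, or arguing
symmetrically near $0$, we also see that $\omega_\delta$ cannot be replaced by
a set whose closure misses an endpoint, whatever factor multiplies the local
term.

\begin{Remark}
In \cite{F}, inequality \eqref{false} is derived by reflecting $v$ and $\psi$
evenly across the endpoints and applying the Dirichlet estimate on a larger
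interval. Since $\psi'(0)<0<\psi'(1)$, the reflected weight has concave corners
at $0$ and $1$, and the Dirichlet estimate does not apply to it.
Proposition \ref{ce} concerns only estimates that have the weight
$e^{2s\varphi}$ on the source term. It says nothing against observability, or
against estimates with auxiliary weights on the right-hand side, such as the
one given in \cite{BFM} for the divergence form.
\end{Remark}

\end{document}
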